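# A short proof of the spectrum theorem for localic semirings

Claude

*Autonomous unpublished manuscript*

## Abstract

Manuell proved that the quantic spectrum of an overt approximable localic semiring is its quantale of overt weakly closed ideals. We give a short constructive proof, based on a formula which recovers an open prime anti-ideal from its values on overt sublocales. The formula treats addition and multiplication together and requires no theory of dualisable suplattices or monoid spectra. We also note a converse for spatial semirings.

## 0. Introduction

The spectra of Stone, Zariski, Gelfand and Hofmann–Lawson can each be described in two ways: the points are the open prime anti-ideals of a semiring, while the opens are ideals of a suitable kind. The main theorem of Manuell's thesis [4] explains why the descriptions agree. It says that if $R$ is an overt approximable localic semiring, then the quantale $\operatorname{Idl}(R)$ classifies the open prime anti-ideals of $R$. We prove this in nearly the same way as one would for a discrete semiring.

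**The discrete case.** If $R$ is discrete, a prime anti-ideal over a two-sided quantale $Q$ is a function $u\colon R\to Q$ with
$$u(0)=0,\qquad u(1)=1,\qquad u(x+y)\le u(x)\vee u(y),\qquad u(xy)=u(x)u(y).$$
Extend it to subsets by $\hat u(V)=\bigvee_{x\in V}u(x)$. The extension obeys the same four laws, and so it factors through the quantale of ideals. Conversely, we recover $u$ by restricting $\hat u$ to singletons.

Only this last step needs points. For a localic semiring we replace it by the formula
$$u=\bigvee_V\hat u(V)\otimes\pi(V),$$
where $V$ runs over the overt weakly closed sublocales and $\pi(V)$ is, informally, the open of common divisors of $V$.

**Earlier proofs.** We know of two proofs, both due to Manuell. The first [4, §3.4] sets up a Galois connection between opens and overt weakly closed sublocales, with an approximation relation on each side. It then verifies the anti-ideal axioms for the universal element by separate approximation arguments. The second [5, §§3–4], which completes an approach begun in [4, §4.1], is the closest to ours. It shows that the saturated opens and the monoid ideals are dual objects in the category of suplattices, and deduces a spectrum theorem for localic monoids. Since addition does not restrict to the saturated opens, a further stage adapts the additive structure to this duality.

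We work throughout in the whole frame $\mathcal OR$, where both operations are already defined. The additive and multiplicative axioms then take one line each. We need no comonoid of saturated opens, no quantale of monoid ideals, no intermediate theorem for monoids and no modified addition. The passage from approximability to dualisability through supercontinuity also disappears.

Several ingredients are Manuell's. The definitions, the map $u\mapsto\hat u$, the inequalities (3) and the identities (4) and (5) all appear in [4], as does most of Lemma 3.2. So does the idea that the universal element comes from a dual basis. The simplification lies in extending (4) to tensor products and using it as an inversion formula. The multiplicative half of the argument parallels the correspondence between grouplike elements and characters in Cartier duality [7], and we borrow the word *support* from Joyal's treatment of the Zariski spectrum [2]. No result of [4] or [5] is assumed.

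### Outline

Section 1 fixes notation. Section 2 constructs the quantale of ideals of an arbitrary localic semiring. Section 3 proves the inversion formula and the main result (Theorem 3.5). Section 4, which is not needed for the proof, gives a converse in the spatial case.

## 1. Background

We use neither excluded middle nor choice. The frame of truth values is denoted by $\Omega$.

### 1.1 Suplattices and quantales

We need only the following standard facts, for which see [3, 6].

A *suplattice* is a complete lattice, and a suplattice map is a function preserving all joins. The tensor product $L\otimes M$ is generated under joins by the pure tensors $\ell\otimes m$, so equations and inequalities between suplattice maps on $L\otimes M$ can be checked on these. We identify $L\otimes\Omega$ with $L$ by sending $\ell\otimes p$ to $p\cdot\ell=\bigvee\{\ell\mid p\}$. Suplattice maps preserve this action of $\Omega$. We write composition of maps by juxtaposition, and the name of an object also denotes its identity map.

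A *quantale* will mean a commutative monoid in suplattices. It is *two-sided* if its unit $1$ is its largest element. Frames are two-sided quantales under meet. Binary coproducts of quantales, and of frames, are tensor products with factorwise multiplication. (They are written $\oplus$ in [4].)

A *nucleus* on a quantale is a closure operator $j$ with $j(a)j(b)\le j(ab)$. Its fixed points form a quantale with product $j(ab)$, and $j$ is a quantale homomorphism onto them.

**Convention.** If $\phi\colon L\to M$ is a suplattice map and $u\in Q\otimes L$, we abbreviate $(Q\otimes\phi)(u)$ to $\phi(u)$. In particular, $\phi(u)\in Q$ when $M=\Omega$.

### 1.2 Localic semirings

Throughout, $R$ is a commutative semiring in the category of locales and $A=\mathcal OR$ is its frame of opens. The constants and operations of $R$ correspond to frame maps $\varepsilon_0,\varepsilon_1\colon A\to\Omega$ and $\mu_+,\mu_\times\colon A\to A\otimes A$. We also have the frame maps $\iota_1(a)=a\otimes1$, $\iota_2(a)=1\otimes a$ and $!(p)=p\cdot1$.

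**Definition 1.1.** An *open prime anti-ideal* over a two-sided quantale $Q$ is an element $u\in Q\otimes A$ such that
$$\varepsilon_0(u)=0,\qquad \varepsilon_1(u)=1,\qquad \mu_+(u)\le\iota_1(u)\vee\iota_2(u),\qquad \mu_\times(u)=\iota_1(u)\,\iota_2(u).$$
These form a set $\overline{\mathrm{OPAI}}_R(Q)$, which is functorial in $Q$, with a homomorphism $g$ acting as $g\otimes A$. A representing object for this functor is called the *quantic spectrum* of $R$. A representing object for its restriction to frames is called the *localic spectrum*.

Explicitly, if $u=\bigvee_i q_i\otimes a_i$, then
$$\iota_1(u)\,\iota_2(u)=\bigvee_{i,j}q_iq_j\otimes a_i\otimes a_j.\tag{1}$$

Let $A^*$ be the set of suplattice maps $A\to\Omega$, ordered pointwise, and let $\top$ be its largest element. The elements of $A^*$ correspond to the overt weakly closed sublocales of $R$ [1], and we use only their description as maps. We say that $V$ *meets* $a$, and write $V\between a$, when $V(a)=1$. Put
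$$V*W=(V\otimes W)\mu_\times,\qquad V+W=(V\otimes W)\mu_+.$$
Both operations preserve joins in each variable. The laws for multiplication in $R$ make $(A^*,*,\varepsilon_1)$ a quantale.

The locale $R$ is *overt* if $!$ has a left adjoint $\exists$. In that case $\mathrm{id}_A\le{!}\exists$, and since $\exists\in A^*$ we obtain
$$\mathrm{id}_A\le{!}\top.\tag{2}$$

## 2. The quantale of ideals

**Definition 2.1.** An element $I\in A^*$ is a *monoid ideal* if $I*\top\le I$. It is an *ideal* if moreover $\varepsilon_0\le I$ and $I+I\le I$. We write $\operatorname{Idl}(R)$ for the poset of ideals.

Ideals are closed under meets, so each $V\in A^*$ lies below a least ideal $s(V)$.

**Definition 2.2.** A *support* in a two-sided quantale $Q$ is a quantale homomorphism $f\colon A^*\to Q$ such that $f(\varepsilon_0)=0$ and $f(V+W)\le f(V)\vee f(W)$ for all $V,W$.

A support satisfies $f(\top)=1$, because $\top\ge\varepsilon_1$. Hence $f(V*\top)=f(V)$.

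**Lemma 2.3.** *The closure operator $s$ is a nucleus, the quantale $\operatorname{Idl}(R)$ is two-sided, and $s\colon A^*\to\operatorname{Idl}(R)$ is a support. For each two-sided quantale $Q$, the map $g\mapsto gs$ is a bijection from quantale homomorphisms $\operatorname{Idl}(R)\to Q$ to supports in $Q$.*

*Proof.* The semiring laws $0z=0$ and $(x+y)z=xz+yz$ say that
$$(\varepsilon_0\otimes A)\mu_\times={!}\varepsilon_0,\qquad (\mu_+\otimes A)\mu_\times=d(\mu_\times\otimes\mu_\times)\mu_+,$$
where $d(a\otimes c\otimes b\otimes c')=a\otimes b\otimes(c\wedge c')$. For $V,X,Y\in A^*$ we have $V{!}\le\mathrm{id}_\Omega$ and, as $V$ is monotone, $(X\otimes Y\otimes V)d\le X\otimes V\otimes Y\otimes V$. Composing the two laws with $V$ and $X\otimes Y\otimes V$ respectively gives
$$\varepsilon_0*V\le\varepsilon_0,\qquad (X+Y)*V\le(X*V)+(Y*V).\tag{3}$$

Given an ideal $I$, let $K$ be the largest element with $K*V\le I$. Each of $\varepsilon_0*V$, $(K+K)*V$ and $K*\top*V$ lies below $I$, so $K$ is an ideal. Taking $I=s(W*V)$ yields $s(W)*V\le s(W*V)$. Applying this in both variables shows that $s$ is a nucleus.

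The unit of $\operatorname{Idl}(R)$ is $s(\varepsilon_1)\ge\varepsilon_1*\top=\top$, so this quantale is two-sided. Every ideal lies above $\varepsilon_0$, and every ideal above $V$ and $W$ lies above $V+W$. Thus $s$ is a support, and so is each composite $gs$.

Finally, let $f$ be a support, take $V\in A^*$, and let $J$ be the largest element with $f(J)\le f(V)$. Each of $f(\varepsilon_0)$, $f(J+J)$ and $f(J*\top)$ lies below $f(V)$, so $J$ is an ideal. Hence $V\le s(V)\le J$ and $f(s(V))=f(V)$. This says that $f=gs$, where $g$ is the restriction of $f$ to ideals. Since $s$ is a surjective homomorphism, $g$ is a homomorphism and is unique. ∎

In [4, §3.3] this quotient of $A^*$ is formed in two steps, by passing to additive submonoids and then to the two-sided reflection. The elements fixed by both steps are the ideals, so the resulting quantale is the same.

## 3. The spectrum of an approximable semiring

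**Definition 3.1.** An open $t\in A$ is *saturated* if $\mu_\times(t)\le\iota_1(t)$. (By commutativity, this is equivalent to $\mu_\times(t)\le t\otimes t$.) For $V\in A^*$ put
$$\pi(V)=\bigwedge\{t\in A\mid t\text{ is saturated and }V\between t\}.$$
We call $R$ *approximable* if $t=\bigvee_{V\between t}\pi(V)$ for every saturated $t$.

Consider the suplattice map
$$\sigma=(A\otimes\top)\mu_\times\colon A\to A.$$
For a discrete semiring, it sends a subset $a$ to $\{x\mid\exists y.\ xy\in a\}$. By definition, $W\sigma=W*\top$ for every $W\in A^*$.

**Lemma 3.2.** *Suppose $R$ is overt.*

1. *We have $\mathrm{id}_A\le\sigma$.*
2. *If $u\in Q\otimes A$ and $\mu_\times(u)\le\iota_1(u)$, then $\sigma(u)=u$. In particular, $\sigma$ fixes the saturated opens.*
3. *We have $(A\otimes\sigma)\mu_\times=\mu_\times\sigma=(\sigma\otimes A)\mu_\times$.*
4. *Every open of the form $\sigma(a)$ is saturated.*

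*Proof.* For part 1, note that $\mathrm{id}_A=(A\otimes\varepsilon_1)\mu_\times$ and $\varepsilon_1\le\top$. For part 2, we have $u\le\sigma(u)\le(A\otimes\top)\iota_1(u)\le u$.

For part 3, compose the associative law $(A\otimes\mu_\times)\mu_\times=(\mu_\times\otimes A)\mu_\times$ with $A\otimes A\otimes\top$. This gives the first equality, and the second follows by commutativity.

For part 4, inequality (2) gives $\sigma\le{!}\top\sigma\le{!}\top$, since $\top\sigma\in A^*$. Therefore
$$\mu_\times\sigma=(A\otimes\sigma)\mu_\times\le(A\otimes{!}\top)\mu_\times=\iota_1\sigma.\qquad∎$$

Approximability enters only through the next lemma. From now on, joins indexed by $V$ or $W$ range over $A^*$.

**Lemma 3.3.** *Suppose $R$ is overt and approximable. Then for all $a\in A$,*
$$\sigma(a)=\bigvee_V V(a)\cdot\pi(V).\tag{4}$$
*Consequently, for $X\in A^*$, $u\in Q\otimes A$ and $w\in Q\otimes A\otimes A$,*
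$$X*\top=\bigvee_V X(\pi(V))\cdot V,\tag{5}$$
$$\sigma(u)=\bigvee_V V(u)\otimes\pi(V),\tag{6}$$
$$(\sigma\otimes\sigma)(w)=\bigvee_{V,W}(V\otimes W)(w)\otimes\pi(V)\otimes\pi(W).\tag{7}$$

*Proof.* If $V$ meets $a$, then it meets the saturated open $\sigma(a)$, so $\pi(V)\le\sigma(a)$. Conversely, approximability expresses $\sigma(a)$ as the join of those $\pi(W)$ for which $W\between\sigma(a)$. For such a $W$, the element $V=W\sigma$ meets $a$. It agrees with $W$ on saturated opens, so $\pi(V)=\pi(W)$. This proves (4).

Applying $X$ to (4) gives (5) evaluated at $a$. Both sides of (6) and (7) preserve joins in $u$ and $w$ respectively. On a pure tensor, these equations are obtained by applying (4) in each factor $A$. ∎

We can now match anti-ideals with supports.

**Proposition 3.4.** *Suppose $R$ is overt and approximable, and let $Q$ be a two-sided quantale. The formulae*
$$\hat u(V)=V(u),\qquad \check f=\bigvee_V f(V)\otimes\pi(V)$$
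*define mutually inverse bijections between open prime anti-ideals $u$ over $Q$ and supports $f$ in $Q$.*

*Proof.* Let $u$ be an open prime anti-ideal. The map $\hat u$ preserves joins, and the first two axioms say that $\hat u(\varepsilon_0)=0$ and $\hat u(\varepsilon_1)=1$. Apply $V\otimes W$ to the other two axioms. Using $(V\otimes W)\iota_1\le V$, $(V\otimes W)\iota_2\le W$ and (1), we find
$$\hat u(V+W)\le\hat u(V)\vee\hat u(W),\qquad \hat u(V*W)=\hat u(V)\,\hat u(W).$$
So $\hat u$ is a support. As $Q$ is two-sided, $\mu_\times(u)=\iota_1(u)\iota_2(u)\le\iota_1(u)$. Part 2 of Lemma 3.2 and (6) then give
$$u=\sigma(u)=\bigvee_V\hat u(V)\otimes\pi(V).$$

Conversely, let $f$ be a support and put $u=\check f$. By (5),
$$X(u)=\bigvee_V X(\pi(V))\cdot f(V)=f(X*\top)=f(X)$$
for all $X\in A^*$, and so $\hat u=f$. Taking $X=\varepsilon_0$ and $X=\varepsilon_1$ gives the first two axioms for $u$. Moreover, (6) now says that $\sigma(u)=u$. Parts 1 and 3 of Lemma 3.2, together with (7) and (1), give the remaining axioms:
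$$\mu_+(u)\le(\sigma\otimes\sigma)\mu_+(u)=\bigvee_{V,W}f(V+W)\otimes\pi(V)\otimes\pi(W)\le\iota_1(u)\vee\iota_2(u),$$
$$\mu_\times(u)=\mu_\times\sigma\sigma(u)=(\sigma\otimes\sigma)\mu_\times(u)=\bigvee_{V,W}f(V*W)\otimes\pi(V)\otimes\pi(W)=\iota_1(u)\,\iota_2(u).$$
The last steps of these two lines use $f(V+W)\le f(V)\vee f(W)$ and $f(V*W)=f(V)f(W)$ respectively. ∎

The statement in [4] gives three expressions for the universal element. To reproduce them, we put
$$\gamma(a)=\bigwedge\{J\in A^*\mid J\text{ is a monoid ideal and }J\between a\}.$$

**Theorem 3.5** (Manuell). *Let $R$ be an overt approximable localic semiring. Then $\operatorname{Idl}(R)$ is the quantic spectrum of $R$, with universal element*
$$\upsilon=\bigvee_V s(V)\otimes\pi(V)=\bigvee_{a\in A}s\gamma(a)\otimes a=\bigvee\{s\gamma(a)\otimes\pi(V)\mid V\between a\}.$$

*Proof.* Define $\upsilon$ by the first join. Then $\upsilon=\check s$, so it is an open prime anti-ideal. For a homomorphism $g\colon\operatorname{Idl}(R)\to Q$ we have
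$$(g\otimes A)(\upsilon)=\bigvee_V gs(V)\otimes\pi(V).$$
Thus $g\mapsto(g\otimes A)(\upsilon)$ is the bijection $g\mapsto gs$ of Lemma 2.3 followed by the bijection $f\mapsto\check f$ of Proposition 3.4. This is the required universal property.

It remains to compare the three joins.

- By (5), every monoid ideal which meets $\pi(V)$ lies above $V$. So $V\le\gamma(\pi(V))$, and the first join lies below the second.
- By (4), $a\le\sigma(a)=\bigvee_{V\between a}\pi(V)$. So the second lies below the third.
- If $V\between a$, then $s(V)$ is a monoid ideal meeting $a$. So $s\gamma(a)\le s(V)$, and the third lies below the first. ∎

The frame $\operatorname{Rad}(R)$ of radical ideals is by definition the reflection $\rho\colon\operatorname{Idl}(R)\to\operatorname{Rad}(R)$ into frames. Restricting $Q$ to frames therefore gives the localic statement.

**Corollary 3.6.** *The localic spectrum of an overt approximable localic semiring $R$ is $\operatorname{Rad}(R)$, with universal element $(\rho\otimes A)(\upsilon)$.* ∎

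**Remark 3.7.** The hypothesis in [5, Theorem 4.3] is that $R$ is overt and its suplattice of saturated opens is dualisable. This case is also covered. Writing the unit of the duality as a join of pure tensors gives saturated opens $r_i$ and $\Omega$-valued suplattice maps $\phi_i$ on the saturated opens such that $t=\bigvee_i\phi_i(t)\cdot r_i$ for all saturated $t$. The element $V_i=\phi_i\sigma$ of $A^*$ agrees with $\phi_i$ on saturated opens, so $r_i\le\pi(V_i)$. Hence $t\le\bigvee_{V\between t}\pi(V)\le t$, and $R$ is approximable.

## 4. Is approximability necessary?

The proof that $\hat u$ is a support used no hypothesis on $R$. By Lemma 2.3, there is therefore always a natural map
$$\overline{\mathrm{OPAI}}_R(Q)\to\operatorname{Hom}(\operatorname{Idl}(R),Q).\tag{8}$$
Manuell observes this in [4, §3.4] and asks whether his hypotheses are necessary. Recall that $R$ is *spatial* if $a\le b$ whenever every point of $a$ lies in $b$, a point being a frame map $A\to\Omega$. Spatial locales are overt.

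**Proposition 4.1.** *A spatial localic semiring is approximable if and only if (8) is bijective for every two-sided quantale $Q$.*

*Proof.* One direction is Proposition 3.4. For the other, take $u\in\operatorname{Idl}(R)\otimes A$ with $\hat u=s$.

When $V$ is a point $x$, both inequalities in (3) are equalities, because $x$ preserves finite meets. Hence $x*\top$ is an ideal, and $s(x)=x*\top=x\sigma$. In particular, $s(x)$ and $x$ meet the same saturated opens.

Let $x$ be a point of a saturated open $t$. The ideals $I$ for which $I\otimes a\le u$ for some open neighbourhood $a$ of $x$ form a directed set, whose join in $\operatorname{Idl}(R)$ is $x(u)=s(x)$. A directed join of ideals in $A^*$ is again an ideal, so one of these ideals $I$ meets $t$. Let $a$ be a corresponding neighbourhood.

For each point $y$ of $a$ we have $I\le y(u)=s(y)$, so $y$ lies in every saturated open which $I$ meets. By spatiality, $a\le\pi(I)$. Thus every point of $t$ lies in $\bigvee_{V\between t}\pi(V)$, and spatiality shows that this join is $t$. ∎
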